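\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\p{\partial}
\def\f{\frac}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{Negative Ions in a Strong Magnetic Field: Three Electrons on One Proton and Two Excess Electrons on Every Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Pauli Hamiltonian of a nucleus of integer charge $Z$ and $N$ electrons in a homogeneous magnetic field of strength $B$. For every $Z\geq1$ and all sufficiently large $B$, we prove that the nucleus binds $Z+2$ electrons, with a detachment energy of order $(\ln B)^2$. The nucleus may be clamped, or may have any mass of at least $1800Z$ electron masses. In particular, the ion $\mathrm H^{2-}$, which does not exist at $B=0$, is stable in a strong field. This answers the question of [D. Bressanini, R. Brummelhuis, P. Duclos and R. Ruamps, Few-Body Syst., 2009], where numerical evidence was given. The proof reduces the problem to a one-dimensional model with contact interactions and establishes binding in that model by explicit upper and lower bounds. No computer assistance is needed.
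\end{abstract}

\section{Introduction}

The ionization problem asks how many electrons a nucleus of charge $Z$ can bind. Without a magnetic field, Lieb \cite{Lieb} proved that this number is less than $2Z+1$, so a proton cannot bind three electrons. No stable doubly negative atomic ion has been observed for any other element either. We refer to \cite{BS,Nam} for the field-free problem and to the review \cite{Lai} for matter in strong fields.

A homogeneous magnetic field confines the electrons transversely and favours binding. For a clamped nucleus, Avron, Herbst and Simon \cite{AHS3} showed that $Z+1$ electrons are bound at every $B>0$. Lieb, Solovej and Yngvason \cite{LSY} showed that at least $(2-o(1))Z$ electrons can be bound when both $Z$ and $B/Z^3$ tend to infinity. Upper bounds were obtained in \cite{BR,Seiringer}. These results do not decide whether a given nucleus binds a second excess electron. The problem at fixed $Z$ was raised in \cite{BSY,BD}, and its first case is the title of \cite{BBDR}: can one bind three electrons with a single proton?

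To formulate the problem, write $x=(x^\perp,z)\in\R^2\times\R$ and $A(x)=\f B2(-x^{(2)},x^{(1)},0)$. In Rydberg units, a nucleus of mass $M$ at $x_0$ and $N$ electrons are described by
\begin{equation}\label{H}
H_N=\f1MT_0+\sum_{j=1}^N\Big(T_j-\f{2Z}{|x_j-x_0|}\Big)+\sum_{1\leq i<j\leq N}\f2{|x_i-x_j|}
\end{equation}
on $L^2(\R^3)\otimes\bigwedge^NL^2(\R^3;\mathbb C^2)$, where
$$
T_0=\big(-i\nabla_0-ZA(x_0)\big)^2-ZB,\qquad T_j=\big(-i\nabla_j+A(x_j)\big)^2+B\sigma_3^{(j)},
$$
and $\sigma_3^{(j)}$ is the third Pauli matrix of electron $j$. Each of these operators has the form $T_j=T_j^\perp+p_j^2$, with $T_j^\perp\geq0$ and $p_j=-i\p_{z_j}$. The value $M=\infty$ stands for a clamped nucleus; we then omit $T_0$ and the factor $L^2(\R^3)$, and put $x_0=0$. The ground state energy is
$$
E_N=\inf\operatorname{spec}H_N,\qquad E_0=0.
$$
For $M<\infty$, we write $H_N^{\rm rel}$ for the operator obtained by removing the free motion of the centre of mass along the field. For $M=\infty$, we put $H_N^{\rm rel}=H_N$.

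Our main result is the following.

\begin{Theorem}\label{main}
Let $Z\geq1$ be an integer and let $1800Z\leq M\leq\infty$. There exists $B_0=B_0(Z,M)$ such that, for every $B>B_0$,
\begin{equation}\label{bind}
E_{Z+2}\leq\min_{0\leq n\leq Z+1}E_n-10^{-3}Z^2(\ln B)^2 .
\end{equation}
Moreover, $E_{Z+2}$ is an eigenvalue of $H^{\rm rel}_{Z+2}$.
\end{Theorem}

A cluster made of electrons alone has nonnegative energy, so \eqref{bind} excludes every break-up of the ion. The condition on $M$ holds for all physical nuclei, including the proton. To our knowledge, Theorem \ref{main} is the first proof that $\mathrm H^{2-}$ exists in a magnetic field, and the first proof that doubly negative ions exist for every nuclear charge. It is an asymptotic statement, and we make no claim about fields that occur in nature. It also leaves open whether $Z+2$ is the maximal number of electrons for hydrogen.

The first step is a reduction to one dimension. For $\Phi\in H^1(\R^N)$, let
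\begin{equation}\label{q}
q_N^M(\Phi)=\int_{\R^N}\Big(|\nabla\Phi|^2+\f1M\Big|\sum_j\p_j\Phi\Big|^2-2Z\sum_j\delta(z_j)|\Phi|^2+2\sum_{i<j}\delta(z_i-z_j)|\Phi|^2\Big)dz,
\end{equation}
and set
$$
e_N^M=\inf\{q_N^M(\Phi):\ \|\Phi\|_2=1\},\qquad e_0^M=0 .
$$
We drop the superscript when $M=\infty$.

\begin{Theorem}\label{reduction}
For fixed $Z>0$, $N\geq1$ and $0<M\leq\infty$,
$$
E_N=(\ln B-2\ln\ln B)^2e_N^M+O(\ln B)\quad\text{as}\quad B\to+\infty .
$$
\end{Theorem}

For $M=\infty$, the leading term is due to Baumgartner, Solovej and Yngvason \cite{BSY}. Brummelhuis and Duclos \cite{BD} obtained resolvent estimates with an error of the above order at fixed angular momentum. We give a short proof that also covers a moving nucleus. It uses the kernel estimate and the trial state of \cite{BSY}. In the lower bound, the superharmonicity argument of \cite{BSY,LSY} is replaced by convexity in the effective coupling constants.

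The main difficulty is to prove binding in the one-dimensional model.

\begin{Theorem}\label{oneD}
Let $Z\geq1$ be an integer and let $1800Z\leq M\leq\infty$. Then
$$
e^M_{Z+2}<e^M_{Z+1}-10^{-3}Z^2 .
$$
For $Z=1$ and $M=\infty$, we have $e_3<-1.306$ and $e_2\geq-1.3025$.
\end{Theorem}

Since $e_N$ is continuous in $Z$, the critical charge for binding three particles is strictly less than $1$, as the computations of \cite{BBDR} indicated.

The model \eqref{q} was studied numerically for two particles by Rosenthal \cite{Rosenthal}; for $Z=1$ one has $e_2\approx-1.294$. In \cite{BSY} it is compared with a solvable model in which the repulsion is shared equally between $z_i=z_j$ and $z_i=-z_j$. That model binds exactly when $N<2Z+1$, so $\mathrm H^{2-}$ lies on its threshold. It yields only $e_3\leq-5/4$, which is above $e_2$. Binding of the third electron therefore depends on the tendency of the electrons to sit on opposite sides of the nucleus, and this effect has to be estimated accurately for both two and three particles.

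We do so by separating the signs of the coordinates from their moduli. For the upper bound, we multiply an exponential of the type used in \cite{BSY} by a factor that is quadratic in the signs. For two particles, a perturbation expansion about the solvable model goes back to White and Stillinger \cite{WS}. For the lower bound on $e_2$, we eliminate the sign-dependent part of the wave function by a Hardy inequality and control what remains by a Poincar\'e inequality. For $Z\geq2$ there is more room. There we cut the line at the nucleus and use Gaudin's exponentials for the Bose gas on a half-line \cite{Gaudin}, dividing the nuclear attraction between the two sides according to their occupation numbers.

Section \ref{S2} contains the proof of Theorem \ref{reduction}. We treat the one-dimensional model for $Z=1$ in Section \ref{S3} and for $Z\geq2$ in Section \ref{S4}, where Theorem \ref{oneD} is proved. Theorem \ref{main} is deduced in Section \ref{S5}.

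\section{Energy Estimates of $E_N$ as $B\to+\infty$}\label{S2}

In this section, $C$ denotes constants that depend only on $Z$, $N$ and $M$, and
$$
L=\ln B,\qquad \ell=B^{-1/2},\qquad\Lambda=\ln B-2\ln\ln B .
$$
We shall use the inequality $\|f\|_\infty^2\leq\|f\|_2\|f'\|_2$ on $H^1(\R)$. It shows in particular that $e_N^M$ is finite and that its minimizing sequences are bounded in $H^1(\R^N)$.

\begin{Lemma}\label{basic}
The energy $e_N^M$ is nonincreasing in $N$, and
\begin{equation}\label{mass}
e_N\leq e_N^M\leq(1+N/M)^{-1}e_N .
\end{equation}
The infimum defining $e_N^M$ may be restricted to real functions that are invariant under permutations and under $z\mapsto-z$.
\end{Lemma}

\noindent{\bf Proof.} For the monotonicity, multiply an $N$-particle trial function by $\eta^{1/2}g(\eta z_{N+1})$, with $g\in H^1(\R)$ normalized, and let $\eta\to0$. The bounds \eqref{mass} follow from $0\leq|\sum_j\p_j\Phi|^2\leq N|\nabla\Phi|^2$ and scaling. Finally, replace $\Phi$ by the square root of the average of $|\Phi|^2$ over the symmetry group. This preserves the norm and the potential energy. By the Cauchy--Schwarz inequality, it does not increase either gradient term. \qed

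\medskip
For $\rho>0$, define
$$
v_\rho(z)=\f1{\sqrt{z^2+\rho^2}},\qquad\lambda(\rho)=\int_{|z|<1/L}v_\rho\,dz=2\operatorname{arsinh}\f1{L\rho}.
$$
The function $\lambda$ is positive and decreasing, and
\begin{equation}\label{lam}
|\lambda(\rho)-\lambda(\rho')|\leq2|\ln(\rho/\rho')|,\qquad\lambda(\ell)=\Lambda+O(1).
\end{equation}
The next estimate is a version of \cite[Lemma 2.1]{BSY}.

\begin{Lemma}\label{kernel}
Let $p=-i\p_z$. For every $\rho>0$, as quadratic forms on $H^1(\R)$,
$$
\pm\big(v_\rho-\lambda(\rho)\delta\big)\leq6L^{-1}p^2+3L,\qquad\delta\leq L^{-1}p^2+L .
$$
\end{Lemma}

\noindent{\bf Proof.} The second inequality follows from the bound on $\|f\|_\infty$. For the first, we have $v_\rho\leq L$ on $|z|\geq1/L$. On $|z|<1/L$ we use $v_\rho\leq|z|^{-1}$ and
$$
\big||f(z)|^2-|f(0)|^2\big|\leq2|z|^{1/2}\|f\|_2^{1/2}\|f'\|_2^{3/2}.
$$
This region therefore contributes at most
$$
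8L^{-1/2}\|f\|_2^{1/2}\|f'\|_2^{3/2}\leq2L\|f\|_2^2+6L^{-1}\|f'\|_2^2 .\eqno\qed
$$

For $M<\infty$, let $z_c$ be the longitudinal centre of mass, $P=-i\p_{z_c}$ and $y_j=z_j-z_0$. Then
\begin{equation}\label{cm}
\f{p_0^2}M+\sum_{j=1}^Np_j^2=\f{P^2}{M+N}-\sum_j\p_{y_j}^2-\f1M\Big(\sum_j\p_{y_j}\Big)^2 .
\end{equation}
This is the origin of the second term in \eqref{q}. We first prove the lower bound.

\begin{Proposition}\label{lower}
For all sufficiently large $B$, we have $H_N\geq\Lambda^2e_N^M-CL$. This holds also when the Pauli principle is not imposed.
\end{Proposition}

\noindent{\bf Proof.} Put $\rho_j=|x_j^\perp-x_0^\perp|$ and $\tilde\rho_j=(\rho_j^2+\ell^2)^{1/2}$.

\smallskip
{\it Step 1. Removal of the singularity.} The function $s_j=v_{\rho_j}-v_{\tilde\rho_j}$ is nonnegative, and
$$
\int_\R s_j\,dz=\ln(1+\ell^2/\rho_j^2)\leq2(\ell/\rho_j)^{1/2}.
$$
The bound on $\|f\|_\infty$ thus gives $s_j(z_j-z_0)\leq L^{-1}p_j^2+L\ell/\rho_j$. In two dimensions one has $\ell/\rho\leq-\ell^2\Delta+1$, which is the ground state bound for planar hydrogen. By the diamagnetic inequality,
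$$
\ell/\rho_j\leq\ell^2(T_j^\perp+B)+1=B^{-1}T_j^\perp+2 .
$$
For large $B$ we have $2ZL/B\leq1$, and hence
$$
T_j^\perp-\f{2Z}{|x_j-x_0|}\geq-2Zv_{\tilde\rho_j}(z_j-z_0)-C(L^{-1}p_j^2+L).
$$
We insert this into \eqref{H} and drop $T_0^\perp$. The resulting operator contains no transverse derivatives, so it suffices to bound it for fixed transverse positions.

\smallskip
{\it Step 2. Convexity in the couplings.} Label the electrons so that $\tilde\rho_1\leq\dots\leq\tilde\rho_N$, and put $\lambda_j=\lambda(\tilde\rho_j)$. For $i<j$ we have $|x_i^\perp-x_j^\perp|\leq2\tilde\rho_j$, so
$$
|x_i-x_j|^{-1}\geq v_{2\tilde\rho_j}(z_i-z_j),\qquad\lambda(2\tilde\rho_j)\geq\lambda_j-2\ln2 .
$$
By Lemma \ref{kernel}, the operator is bounded below by
\begin{equation}\label{affine}
\Big(1-\f CL\Big)\Big(\f{p_0^2}M+\sum_{j=1}^Np_j^2\Big)+2\sum_{j=1}^N\lambda_j\Big(-Z\delta(z_j-z_0)+\sum_{1\leq i<j}\delta(z_i-z_j)\Big)-CL .
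\end{equation}
This expression is affine in $(\lambda_1,\dots,\lambda_N)$, which lies in the simplex
$$
\lambda(\ell)\geq\lambda_1\geq\dots\geq\lambda_N\geq0 .
$$
At a vertex, the first $n$ couplings equal $\lambda(\ell)$ and the others vanish, for some $0\leq n\leq N$. By \eqref{cm} and scaling, \eqref{affine} is then at least
$$
(1-C/L)^{-1}\lambda(\ell)^2e_n^M-CL .
$$
Since $e_n^M\geq e_N^M$, the claim follows from \eqref{lam}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{reduction}.} Only the upper bound remains. Let $\chi$ be the normalized product of $e^{-ZB|x_0^\perp|^2/4}$ and the Slater determinant of the spin-down orbitals
$$
(x^{(1)}-ix^{(2)})^me^{-B|x^\perp|^2/4},\qquad0\leq m\leq N-1 .
$$
Then $T_j^\perp\chi=0$ for $0\leq j\leq N$. Under $|\chi|^2$, the variables $x_j^\perp/\ell$ have a Schwartz density that does not depend on $B$. By \eqref{lam}, the expectation of $\lambda(|x_i^\perp-x_j^\perp|)$ is therefore $\Lambda+O(1)$ for all $0\leq i<j\leq N$.

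Let $\Phi\in H^1(\R^N)$ be symmetric and normalized, fix a normalized $g\in H^1(\R)$, and set
$$
\Psi=\chi\,\Lambda^{N/2}\Phi(\Lambda y_1,\dots,\Lambda y_N)\,g(z_c).
$$
For $M=\infty$, the nuclear Gaussian and $g$ are omitted. The function $\Psi$ is antisymmetric in the electrons. Applying Lemma \ref{kernel} to each Coulomb term and using \eqref{cm}, we find
$$
\la\Psi,H_N\Psi\ra\leq\Lambda^2q_N^M(\Phi)+CL\big(1+\|\nabla\Phi\|_2^2\big).
$$
By Lemma \ref{basic}, we may let $\Phi$ run through a minimizing sequence, which is bounded in $H^1$. Hence $E_N\leq\Lambda^2e_N^M+CL$. \qed

\section{Binding in the One-Dimensional Model for $Z=1$}\label{S3}

Throughout this section $M=\infty$. We begin with two identities and a trial function that apply to every $Z$.

Let $W=\{0<r_1<\dots<r_N\}$. We use the gap coordinates $t_1=r_1$ and $t_j=r_j-r_{j-1}$, and give the face $W_j=\{t_j=0\}$ the measure $\prod_{i\neq j}dt_i$. For $\kappa\in\R^N$, $\kappa_0=0$ and real $f\in H^1(W)$, integration of $\kappa\cdot\nabla f^2$ yields
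\begin{equation}\label{square}
\int_W\big(|\nabla f|^2+|\kappa|^2f^2\big)=\int_W|\nabla f+\kappa f|^2+\sum_{j=1}^N(\kappa_j-\kappa_{j-1})\int_{W_j}f^2 .
\end{equation}
Here and below, $\nabla$ is the gradient in the variables $r_j$.

For a real symmetric function $\Phi$ and $\e\in\{\pm1\}^N$, put $\Phi_\e(r)=\Phi(\e_1r_1,\dots,\e_Nr_N)$, and let $\mathbb E$ denote the average over $\e$. We divide $\R^N$ into $2^NN!$ copies of $W$ and share each contact term equally between the two adjacent copies. Up to the common factor $2^NN!$, we obtain $\|\Phi\|_2^2=\mathbb E\int_W\Phi_\e^2$ and
\begin{equation}\label{fold}
q_N(\Phi)=\mathbb E\Big[\int_W|\nabla\Phi_\e|^2-Z\int_{W_1}\Phi_\e^2+\sum_{j=2}^N\f{1+\e_{j-1}\e_j}2\int_{W_j}\Phi_\e^2\Big].
\end{equation}

\begin{Lemma}\label{trial}
Let $\kappa_1=Z$, let $\kappa_2,\dots,\kappa_N>0$, and let $\theta,\mu,\nu\geq0$. Define
$$
a_j=2\sum_{i\geq j}\kappa_i,\qquad\omega_{ij}=\omega_{ji}=\theta\,r_i\,e^{-\mu r_i-\nu(r_j-r_i)}\quad(i<j),\qquad Y=\sum_{i<j}\omega_{ij}^2 .
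$$
Let $\la\cdot\ra$ be the expectation for independent exponential variables $t_j$ with rates $a_j$, and let $\la\cdot\ra_j$ be the same expectation with $t_j$ set equal to $0$. Then
$$
e_N\leq-|\kappa|^2+\f D{1+\la Y\ra},
$$
where
$$
D=\sum_{i<j}\big\la|\nabla\omega_{ij}|^2\big\ra+\sum_{j=2}^Na_j\Big\la\Big(\f12-\kappa_{j-1}+\kappa_j\Big)(1+Y)-\omega_{j-1,j}+\sum_{k\neq j-1,j}\omega_{jk}^2\Big\ra_j .
$$
\end{Lemma}

\noindent{\bf Proof.} Define $\Phi$ by $\Phi_\e=UF_\e$, where
$$
U=e^{-\kappa\cdot r},\qquad F_\e=1-\sum_{i<j}\e_i\e_j\omega_{ij}.
$$
In the variables $z$, the term belonging to a pair is
$$
\theta\operatorname{sgn}(z_iz_j)\min(|z_i|,|z_j|)\exp\big(-\mu\min(|z_i|,|z_j|)-\nu\big||z_i|-|z_j|\big|\big),
$$
which is locally Lipschitz. Thus $\Phi$ is symmetric and belongs to $H^1(\R^N)$. By \eqref{square} and \eqref{fold}, again up to the factor $2^NN!$,
$$
q_N(\Phi)+|\kappa|^2\|\Phi\|_2^2=\mathbb E\Big[\int_WU^2|\nabla F_\e|^2+\sum_{j=2}^N\Big(\f{1+\e_{j-1}\e_j}2-\kappa_{j-1}+\kappa_j\Big)\int_{W_j}U^2F_\e^2\Big].
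$$
The averages over the signs are $\mathbb EF_\e^2=1+Y$, $\mathbb E|\nabla F_\e|^2=\sum_{i<j}|\nabla\omega_{ij}|^2$ and
$$
\f12\mathbb E\big[\e_{j-1}\e_jF_\e^2\big]=-\omega_{j-1,j}+\sum_{k\neq j-1,j}\omega_{j-1,k}\,\omega_{jk}.
$$
On $W_j$ we have $\omega_{j-1,k}=\omega_{jk}$. Since $U^2=\exp(-\sum_ja_jt_j)$, division by $\int_WU^2$ turns an integral over $W$ into $\la\cdot\ra$ and an integral over $W_j$ into $a_j\la\cdot\ra_j$. \qed

\begin{Proposition}\label{three}
For $Z=1$, we have $e_3<-1.306$.
\end{Proposition}

\noindent{\bf Proof.} We apply Lemma \ref{trial} with
$$
\kappa=\Big(1,\f12,\f1{10}\Big),\qquad\mu=\f25,\qquad\nu=\f9{10}.
$$
Then $|\kappa|^2=1.26$ and $(a_1,a_2,a_3)=(\f{16}5,\f65,\f15)$. All decimals in this proof that follow an equality sign are exact. For $i<j$,
$$
\big(\omega_{ij}^2,\ |\nabla\omega_{ij}|^2\big)=\theta^2\big(r_i^2,\ 1+r_i+1.06\,r_i^2\big)\,e^{-4r_i/5}\,e^{-9(r_j-r_i)/5}.
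$$
The variables $r_i$ and $r_j-r_i$ are independent, and
\begin{gather*}
\big\la(1,r_1,r_1^2)e^{-4r_1/5}\big\ra=\f45\Big(1,\f14,\f18\Big),\qquad
\big\la(1,r_2,r_2^2)e^{-4r_2/5}\big\ra=\f{12}{25}\Big(1,\f34,\f78\Big),\\
\big\la e^{-9t_2/5}\big\ra=\f25,\qquad\big\la e^{-9t_3/5}\big\ra=\f1{10}.
\end{gather*}
This gives the following values.
$$
\begin{array}{c|ccc|c}
(i,j)&(1,2)&(1,3)&(2,3)&\text{sum}\\\hline
\theta^{-2}\la\omega_{ij}^2\ra&0.04&0.004&0.042&0.086\\
\theta^{-2}\la|\nabla\omega_{ij}|^2\ra&0.4424&0.04424&0.12852&0.61516
\end{array}
$$
On the two faces we have
\begin{gather*}
\la\omega_{12}\ra_2=\f{20}{81}\theta,\qquad\la\omega_{23}^2\ra_2=0.01\,\theta^2,\qquad
\la\omega_{23}\ra_3=\f89\cdot\f34\Big(\f5{18}+\f58\Big)\theta=\f{65}{108}\theta,\\
\la\omega_{12}^2\ra_3=\la\omega_{13}^2\ra_3=0.04\,\theta^2,\qquad\la\omega_{23}^2\ra_3=0.42\,\theta^2,\qquad\la Y\ra_3=0.5\,\theta^2 .
\end{gather*}
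Consequently,
\begin{align*}
D&=0.61516\,\theta^2+\f65\Big(-\f{20}{81}\theta+0.01\,\theta^2\Big)+\f15\Big(\f{1+0.5\,\theta^2}{10}-\f{65}{108}\theta+0.04\,\theta^2\Big)\\
&=0.02-\f5{12}\theta+0.64516\,\theta^2 .
\end{align*}
For $\theta=1/3$ we get $D<-0.047$ and $1+\la Y\ra<1.01$. Hence $e_3<-1.26-0.046$. \qed

\medskip
We now prove the lower bound for two particles.

\begin{Proposition}\label{two}
For $Z=1$, we have $e_2\geq-1.3025$.
\end{Proposition}

\noindent{\bf Proof.} Let $\kappa=(1,\f{11}{20})$ and $k=|\kappa|$, so that $k^2=1.3025$. By Lemma \ref{basic}, it suffices to consider functions of the form $\Phi_\e=u-\e_1\e_2w$, with real $u,w\in H^1(W)$. The traces of $\Phi$ from the two sides of $z_1=0$ agree, so $w=0$ on $W_1$. In view of \eqref{fold}, we must show that
$$
\mathcal Q:=\int_W\big(|\nabla u|^2+|\nabla w|^2+k^2u^2+k^2w^2\big)-\int_{W_1}u^2+\f12\int_{W_2}(u-w)^2\geq0 .
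$$
By density, we may assume that $u$ and $w$ are smooth with compact support in $\overline W$, and that $w$ vanishes near $W_1$.

\smallskip
{\it Step 1. Elimination of $w$.} The vector field $X=(1/r_1,-k)$ satisfies $|X|^2+\operatorname{div}X=k^2$. Expanding $\int_W|\nabla w-Xw|^2\geq0$, we obtain
$$
\int_W\big(|\nabla w|^2+k^2w^2\big)\geq\int_{W_2}\Big(\f1{t_1}+k\Big)w^2 .
$$
Pointwise minimization over $w$ gives
$$
\Big(\f1{t_1}+k\Big)w^2+\f12(u-w)^2\geq\Big(\f12-\f{t_1}{4+(4k+2)t_1}\Big)u^2\geq\Big(\f12-\tau\Big)u^2,
$$
where we used $4k+2>6.2$ and put
$$
\tau=\f5{31}\cdot\f s{2+s},\qquad s=3.1\,t_1 .
$$
Write $u=UF$ with $U=e^{-\kappa\cdot r}$, so that $U^2=e^{-3.1t_1-1.1t_2}$. Then \eqref{square} yields
\begin{equation}\label{Q1}
\mathcal Q\geq\int_WU^2|\nabla F|^2+\int_{W_2}\Big(\f1{20}-\tau\Big)U^2F^2 .
\end{equation}

{\it Step 2. A Poincar\'e inequality on the face $W_2$.} In the rest of this proof, $\la\cdot\ra$ is the average over $t_1$ alone, taken with the exponential law of rate $3.1$. Put $\tilde F=F-\la F\ra$. We use three elementary inequalities:
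\begin{gather*}
|\nabla F|^2=(\p_{t_1}F-\p_{t_2}F)^2+(\p_{t_2}F)^2\geq\f13(\p_{t_1}F)^2+\f12(\p_{t_2}F)^2,\\
\la(h')^2\ra\geq1.55^2\big\la(h-h(0))^2\big\ra\geq1.55^2\big\la(h-\la h\ra)^2\big\ra,\\
\int_0^\infty e^{-1.1t}\big((g')^2+1.52\,g^2\big)dt\geq0.8\,g(0)^2 .
\end{gather*}
The last two follow by expanding $(h'-1.55(h-h(0)))^2$ and $(g'+0.8g)^2$ against the respective weights. Since $1.55^2/3>1.52/2$ and $\la(\p_{t_2}F)^2\ra\geq\la(\p_{t_2}\tilde F)^2\ra$, we conclude that
\begin{equation}\label{Q2}
3.1\int_WU^2|\nabla F|^2\geq\f12\Big\la\int_0^\infty e^{-1.1t_2}\big((\p_{t_2}\tilde F)^2+1.52\,\tilde F^2\big)dt_2\Big\ra\geq\f25\big\la\tilde F(\cdot,0)^2\big\ra .
\end{equation}

{\it Step 3. A quadratic form in two variables.} Write $F(\cdot,0)=c+v$, with $c$ constant and $\la v\ra=0$. Let $V=\la\tau^2\ra-\la\tau\ra^2$. From \eqref{Q1}, \eqref{Q2} and $\tau\leq5/31$, we get
\begin{equation}\label{Q3}
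3.1\,\mathcal Q\geq\Big(\f1{20}-\la\tau\ra\Big)c^2-2\sqrt V\,|c|\,\la v^2\ra^{1/2}+\Big(\f9{20}-\f5{31}\Big)\la v^2\ra .
\end{equation}
The variable $s$ is exponential with rate $1$. Set $I=\la(2+s)^{-1}\ra$. An integration by parts shows that $\la(2+s)^{-2}\ra=\f12-I$, and so
$$
\la\tau\ra=\f5{31}(1-2I),\qquad V=\Big(\f5{31}\Big)^2(2-4I-4I^2).
$$
For $R(s)=s^2-11s+40$, the moments $\la s^n\ra=n!$ give $\la R\ra=31$ and $\la(2+s)R^2\ra=2666=31\cdot86$. By the Cauchy--Schwarz inequality, $I\geq31/86>0.36$. Therefore
$$
\f1{20}-\la\tau\ra\geq\f5{31}\cdot0.03,\qquad\f9{20}-\f5{31}=\f5{31}\cdot1.79,\qquad V\leq\Big(\f5{31}\Big)^2\cdot0.0416 .
$$
As $0.03\cdot1.79=0.0537>0.0416$, the right side of \eqref{Q3} is nonnegative. \qed

\section{Binding in the One-Dimensional Model for $Z\geq2$}\label{S4}

We first establish a lower bound for any number of particles.

\begin{Lemma}\label{cut}
Let $n\geq1$ and $\alpha\in\R$. For $0\leq k\leq n$, put
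$$
Z_k=Z+\alpha\Big(k-\f{n+1}2\Big),\qquad S_k=\sum_{j=0}^{k-1}(Z_k-j)^2 .
$$
Then $e_n\geq-\max_{0\leq k\leq n}(S_k+S_{n-k})$.
\end{Lemma}

\noindent{\bf Proof.} Divide $\R^n$ into cells by the hyperplanes $z_j=0$ and $z_i=z_j$. In each cell, the particles form an ordered group on the left of the origin and an ordered group on the right. If the groups have $k$ and $n-k$ members, the cell is a product of two copies of $W$ of these dimensions.

We share each repulsive term of $q_n$ equally between the two adjacent cells. The attractive terms are shared unequally. When a particle crosses the origin, it leaves a group that had some size $k$ and joins a group that then has size $n+1-k$. Since $Z_k+Z_{n+1-k}=2Z$, we may assign the coefficients $-Z_k$ and $-Z_{n+1-k}$ to the two sides of this face.

With the other group held fixed, a group of size $k\geq1$ now contributes
$$
\int_W|\nabla f|^2-Z_k\int_{W_1}f^2+\sum_{j=2}^k\int_{W_j}f^2\geq-S_k\int_Wf^2 .
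$$
The inequality is \eqref{square} with $\kappa_j=Z_k-(j-1)$. It remains to add the two groups and sum over the cells. \qed

\medskip
We apply this with $n=Z+1$ and $\alpha=3/8$. Write $k=\f n2+d$ and $m=\f{3Z}4+\f1{16}$. Then $S_k=k(m-d/8)^2+(k^3-k)/12$, and hence
\begin{equation}\label{Sk}
S_k+S_{n-k}=nm^2+\f{n^3}{48}-\f n{12}+\f{15-7Z}{64}\,d^2,\qquad|d|\leq\f n2 .
\end{equation}
For $Z\geq3$, this bound can be matched by the trial function of \cite{BSY}. For $Z=2$, we again need the sign-dependent factor.

\begin{Proposition}\label{four}
For $Z=2$, we have $e_4<-7.69$ and $e_3>-7.672$.
\end{Proposition}

\noindent{\bf Proof.} The maximum of \eqref{Sk} occurs at $|d|=3/2$ and equals $7.671875$. This proves the second bound.

For the first, we use Lemma \ref{trial} with $\kappa=(2,\f32,1,\f12)$, $\mu=0$ and $\nu=1$. Then $|\kappa|^2=7.5$, the rates are $(10,6,3,1)$, and the terms containing $1+Y$ in $D$ vanish. The moments we need are listed below.
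$$
\begin{array}{c|ccc}
i&1&2&3\\\hline
\la r_i\ra&1/10&4/15&3/5\\
\la r_i^2\ra&9/450&49/450&229/450\\
\sum_{j>i}\la e^{-2(r_j-r_i)}\ra&27/20&4/5&1/3
\end{array}
$$
Since $|\nabla\omega_{ij}|^2=\theta^2(1+2r_i+2r_i^2)e^{-2(r_j-r_i)}$, we obtain
$$
\sum_{i<j}\la|\nabla\omega_{ij}|^2\ra=\theta^2\Big(\f{31}{25}\cdot\f{27}{20}+\f{394}{225}\cdot\f45+\f{724}{225}\cdot\f13\Big)\leq4.15\,\theta^2 .
$$
The linear terms give
$$
\sum_{j=2}^4a_j\la\omega_{j-1,j}\ra_j=\theta\big(6\la r_1\ra+3\la r_2\ra+\la r_3\ra\big)=2\theta .
$$
In the remaining terms we use $\omega_{ij}\leq\theta\min(r_i,r_j)$:
\begin{align*}
\sum_{j=2}^4a_j\sum_{k\neq j-1,j}\la\omega_{jk}^2\ra_j&\leq\theta^2\big(12\la r_1^2\ra+4\la r_1^2+r_2^2\ra\big)\leq0.76\,\theta^2,\\
\la Y\ra&\leq\theta^2\la3r_1^2+2r_2^2+r_3^2\ra\leq0.8\,\theta^2 .
\end{align*}
For $\theta=1/5$, it follows that $D\leq-0.2036$ and $1+\la Y\ra\leq1.032$. Thus $e_4<-7.5-0.19$. \qed

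\medskip
\noindent{\bf Proof of Theorem \ref{oneD}.} By \eqref{mass}, every lower bound on $e_{Z+1}$ is also a lower bound on $e_{Z+1}^M$.

For $Z=1$, Propositions \ref{three} and \ref{two} and \eqref{mass} give
$$
e_2^M-e_3^M\geq\f{1.306}{1+3/1800}-1.3025>10^{-3}.
$$
For $Z=2$, Proposition \ref{four} gives
$$
e_3^M-e_4^M\geq\f{7.69}{1+4/3600}-7.672>4\cdot10^{-3}.
$$

Now let $Z\geq3$, and put $G_N=\sum_{j=0}^{N-1}(Z-j/2)^2$. Take the trial function of Lemma \ref{trial} with $N=Z+2$, $\theta=0$ and $\kappa_j=Z-(j-1)/2>0$. Then $D=0$. This function is even in each variable, so
$$
\Big\|\sum_j\p_j\Phi\Big\|_2^2=\|\nabla\Phi\|_2^2=G_{Z+2}\|\Phi\|_2^2 .
$$
Since $G_{Z+2}\leq(Z+2)Z^2\leq\f53Z^3$, we obtain
$$
e_{Z+2}^M\leq-G_{Z+2}+\f{G_{Z+2}}M\leq-G_{Z+1}-\f{(Z-1)^2}4+\f{Z^2}{1080}.
$$
The coefficient of $d^2$ in \eqref{Sk} is now negative. With $n=Z+1$, we have $G_{Z+1}=n(3Z/4)^2+(n^3-n)/48$, and Lemma \ref{cut} yields
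$$
e_{Z+1}\geq-G_{Z+1}-\f{(Z+1)(24Z-15)}{256}.
$$
Finally, $40Z^2-137Z+79\geq3Z^2$ for $Z\geq3$. Hence
$$
e_{Z+1}^M-e_{Z+2}^M\geq\f{40Z^2-137Z+79}{256}-\f{Z^2}{1080}>\f{Z^2}{100}.\eqno\qed
$$

\section{Existence of Ground States as $B\to+\infty$}\label{S5}

We pass from the energy inequality to an eigenfunction by the usual localization argument \cite{CFKS}. For a moving nucleus, we also use the pseudomomentum, as in \cite{AHS2}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Put $N=Z+2$. By Theorem \ref{reduction} and Lemma \ref{basic}, for $0\leq n\leq N-1$,
$$
E_n-E_N\geq\Lambda^2\big(e_{N-1}^M-e_N^M\big)-C\ln B .
$$
Since $\Lambda/\ln B\to1$ and the inequality in Theorem \ref{oneD} is strict, \eqref{bind} holds for large $B$.

Let $E_*=\Lambda^2e_{N-1}^M-CL$ be the lower bound on $H_{N-1}$ given by Proposition \ref{lower}. For large $B$ we also have $E_N<E_*$. We show that this makes $E_N$ an eigenvalue.

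\smallskip
{\it Step 1. Localization.} For $R>1$, choose smooth functions $J_0,\dots,J_N$ of the variables $(x_j-x_0)/R$, with bounded derivatives and $\sum_aJ_a^2=1$. We require that $J_0$ have compact support in these variables, and that $|x_j-x_0|\geq R$ on the support of $J_j$ for $j\geq1$.

On the support of $J_j$, we drop the kinetic energy and the repulsion of electron $j$. Its attraction is at least $-2Z/R$. The bound $E_*$ does not require antisymmetry, so
$$
J_jH_NJ_j\geq(E_*-2Z/R)J_j^2 .
$$
The $J_a$ do not depend on $z_c$, so the same inequality holds for $H_N^{\rm rel}$. On the support of $J_0$ we use that $H_N^{\rm rel}$ is bounded below, with or without antisymmetry. The IMS formula \cite[Theorem 3.2]{CFKS} now gives
\begin{equation}\label{ims}
H_N^{\rm rel}\geq E_*-\f CR-C_BJ_0^2,
\end{equation}
with a constant $C_B\geq0$.

If $M=\infty$, multiplication by $J_0$ is compact from the form domain into $L^2$. Applying \eqref{ims} to a Weyl sequence and letting $R\to\infty$, we see that the essential spectrum lies in $[E_*,\infty)$. Thus $E_N$ is an eigenvalue.

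\smallskip
{\it Step 2. The moving nucleus.} For $M<\infty$, consider the transverse vector operators
\begin{align*}
\Pi&=-i\nabla_0^\perp-ZA(x_0)+\sum_{j=1}^N\big(-i\nabla_j^\perp+A(x_j)\big),\\
K&=-i\nabla_0^\perp+ZA(x_0)+\sum_{j=1}^N\big(-i\nabla_j^\perp-A(x_j)\big).
\end{align*}
The operator $K$ generates the magnetic translations, which commute with $H_N^{\rm rel}$. Since $N-Z=2$, its two components are canonically conjugate, with a commutator of modulus $2B$. By the Stone--von Neumann theorem, the Hilbert space is a tensor product in which $K^2$ acts on the first factor as a harmonic oscillator with lowest eigenvalue $2B$, and $H_N^{\rm rel}$ acts on the second factor. Therefore
$$
\widehat H=H_N^{\rm rel}+K^2-2B
$$
satisfies $\widehat H\geq H_N^{\rm rel}$ and $\inf\operatorname{spec}\widehat H=E_N$. In particular, \eqref{ims} holds for $\widehat H$.

The form norm of $\widehat H$ controls all kinetic momenta, and hence $\Pi$, as well as $K$. Moreover,
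$$
\Pi-K=2\sum_{j=1}^NA(x_j-x_0)+4A(x_0).
$$
The differences $x_j-x_0$ are bounded on the support of $J_0$, so the form norm of $\Psi$ controls $\||x_0^\perp|J_0\Psi\|_2$. By Rellich's theorem, multiplication by $J_0$ is compact from the form domain of $\widehat H$ into $L^2$. As in Step 1, $E_N$ is then an eigenvalue of $\widehat H$. A normalized eigenfunction satisfies $\la\Psi,H_N^{\rm rel}\Psi\ra\leq E_N$, so it is a ground state of $H_N^{\rm rel}$. \qed

\end{document}
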